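\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\M}{\operatorname{M}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Triangular graphs with extra edges and a conjecture of Blum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Blum, which is Problem 30 on Propp's 1999 list, concerns the number of perfect matchings of a family $T_n$ of non-bipartite graphs, obtained by adding diagonals to a triangular portion of the square grid. Dunkelberg recently proved all of its assertions but one: that $2^{n/4}$ is the exact power of 2 dividing this number when $n$ is a multiple of 4. We express the number of matchings of $T_n$ as a determinant of order $\lceil n/4\rceil$, and use it to prove the conjecture in full. For the graphs $E_n$ of Propp's Problem 31 we obtain an exact formula in terms of three resultants. The number of matchings of $E_n$ is known to be divisible by $3^{n/2}$. We characterize the values of $n$ for which this is the exact power of 3, and show that there are infinitely many of them.
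\end{abstract}

\maketitle

\section{Introduction}

Problem 30 on Propp's list \cite{Propp} of open problems in the enumeration of matchings is about the following graphs $T_n$. Start with the portion of the square grid contained in an isosceles right triangle whose legs run along grid lines and have $n$ vertices each. Color the vertices black and white so that neighbors have opposite colors and the hypotenuse is black. Then join every two diagonally adjacent black vertices by an extra edge (see Figure \ref{faa}). The number of vertices is even just when $n$ is congruent to 0 or 3 modulo 4.

Write $\M(G)$ for the number of perfect matchings of a graph $G$, and $v_p(N)$ for the exponent of the prime $p$ in the integer $N$. Blum conjectured that $\M(T_n)$ is always a multiple of 3, and that
\begin{equation}
v_2(\M(T_n))=
\begin{cases}
n/4, & n\equiv 0 \pmod 4,\\
0, & n\equiv 3 \pmod 4.
\end{cases}
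\label{eaa}
\end{equation}
The first line resembles the classical fact that the number of domino tilings of a $2n\times 2n$ square is $2^n$ times an odd number (see \cite{Pachter,Cohn,BL} for proofs and refinements). For the square one can start from an explicit product formula, whereas no formula for $\M(T_n)$ seems to have been known.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.44]
\foreach \k in {0,...,6}{\foreach \a in {0,...,\k}{
  \draw (2*\a-\k-1,\k+1)--(2*\a-\k,\k)--(2*\a-\k+1,\k+1);}}
\foreach \k in {1,3,5,7}{\draw (-\k,\k)--(\k,\k);}
\foreach \k in {1,3,5}{\draw (-\k,\k)--(-\k,7) (\k,\k)--(\k,7);}
\foreach \k in {1,3,5,7}{\foreach \a in {0,...,\k}{
  \fill (2*\a-\k,\k) circle (0.17);}}
\foreach \k in {0,2,4,6}{\foreach \a in {0,...,\k}{
  \draw[fill=white] (2*\a-\k,\k) circle (0.17);}}
\end{tikzpicture}
\hspace{0.6in}
\begin{tikzpicture}[scale=0.6]
\foreach \i/\j in {0/0,1/0,2/0,0/1,1/1,0/2}{
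 \begin{scope}[shift={(2*\i+\j,1.732*\j)}]
 \draw (0,0)--(2,0)--(1,1.732)--cycle;
 \draw (0,0)--(1,0.577)--(2,0) (1,0.577)--(1,1.732);
 \fill (0,0) circle (0.125) (2,0) circle (0.125) (1,1.732) circle (0.125);
 \draw[fill=white] (1,0.577) circle (0.125);
 \end{scope}}
\end{tikzpicture}
\caption{The graph $T_8$, drawn with its hypotenuse on top (left). The graph $E_4$ (right).}
\label{faa}
\end{figure}

Most of the conjecture was proved recently by Dunkelberg \cite{Dun}. He showed that $\M(T_n)$ is divisible by 3, and that it is odd for $n\equiv3\pmod 4$. Using the lemma behind Ciucu's factorization theorem \cite{FT}, he also showed that $2^{n/4}$ divides $\M(T_n)$ when $4\mid n$. He left open the assertion that no higher power of 2 does, which he supported by computations up to $n=100$.

The next problem on Propp's list asks for a proof that 3 divides the number of matchings of the graphs $E_n$ shown on the right in Figure \ref{faa}. Dunkelberg proved that, for even $n$, this number is in fact divisible by $3^{n/2}$. He observed that $3^{n/2}$ is the exact power in many cases (for instance $n=30$) but not in all, and he expected that his bound cannot be improved in general.

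In this paper we complete the proof of Blum's conjecture (Theorem \ref{tbb}), and we determine when $3^{n/2}$ is the exact power of 3 in $\M(E_n)$ (Theorem \ref{tbd}). Both results come from exact enumeration. In each family, the white vertices are pairwise non-adjacent and make up nearly half of all vertices. Eliminating them from the Kasteleyn matrix leaves a skew-symmetric form on a space of polynomials in one variable, and this form can be summed explicitly. The symmetry of the graph then splits its determinant into factors: two equal ones for $T_n$ (Theorem \ref{tba}), and three resultants for $E_n$ (Theorem \ref{tbc}).

The general ideas of shrinking a Kasteleyn matrix by pivoting, and of factoring a matching count by means of a symmetry, are known; see Kuperberg \cite{Kup1,Kup2} and Ciucu \cite{FT}. Linear algebra modulo 2 is applied to the 2-divisibility of matching counts by Barkley and Liu \cite{BL}. What is special about $T_n$ is that after dividing out the expected power of 2, our matrix becomes, modulo 2 and in a basis of Chebyshev polynomials, the identity.

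\section{Statement of main results}

The vertices of $T_n$ are the pairs $(a,b)$ of non-negative integers with $a+b\leq n-1$. Such a vertex is black if $a+b\equiv n-1\pmod 2$, and white otherwise. Two vertices are adjacent if they are at distance 1, or if they are both black and at distance $\sqrt2$.

We write $[x^iy^jz^k]\,\Phi$ for the coefficient of $x^iy^jz^k$ in the power series $\Phi$, and we set
\begin{equation}
D_\pm(x,y,z):=(1-z^2)^2-xyz(1+z^2)\pm(x^2+y^2)z^2.
\label{eba}
\end{equation}

\begin{theo}
\label{tba}
Let $n=4m-1+\eps$, where $m\geq1$ and $\eps\in\{0,1\}$. Then $\M(T_n)=|\det A_n|$, where
\begin{equation}
A_n=\left([x^{4j+\eps}\,y^{4k+2+\eps}\,z^{n-3}]\,
\frac{(y^2-x^2)(3+z^2)}{(1-z^2)\,D_+D_-}\right)_{0\leq j,k\leq m-1}.
\label{ebb}
\end{equation}
\end{theo}

For example, $A_3=(3)$, $A_4=(6)$, and
\[
A_7=\begin{pmatrix}50&3\\-105&15\end{pmatrix},\qquad
A_8=\begin{pmatrix}226&12\\-184&18\end{pmatrix},
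\]
so that $\M(T_7)=1065$ and $\M(T_8)=6276=2^2\cdot3\cdot523$.

\begin{theo}
\label{tbb}
Blum's conjecture is true. That is, for every $m\geq1$ the numbers $\M(T_{4m-1})$ and $\M(T_{4m})/2^m$ are odd multiples of $3$.
\end{theo}

The new assertion here is that $\M(T_{4m})/2^m$ is odd. The others, which are due to Dunkelberg, follow from \eqref{ebb} in a few lines, so we include their proofs.

We turn to the graph $E_n$. Its black vertices are the triples $(a,b,c)$ of non-negative integers with sum $n-1$, and its white vertices are those with sum $n-2$. Each white vertex $(a,b,c)$ forms a complete graph $K_4$ with the three black vertices
\begin{equation}
(a+1,b,c),\qquad (a,b+1,c),\qquad (a,b,c+1),
\label{ebc}
\end{equation}
and there are no other edges. Since $E_n$ has $n^2$ vertices, we take $n$ to be even.

For polynomials $p$ and $q$ of degree at most $d$, let $\Res_d(p,q)$ be their resultant when both are regarded as having degree $d$.\footnote{That is, the Sylvester determinant of order $2d$, with leading coefficients allowed to vanish. For $d=0$ it equals 1.} Define polynomials $P_r$ and $Q_r$, for $r=0,1,2$, by
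\begin{equation}
(1+s^3)(1+s)^{n-1}=\sum_{r=0}^2s^rP_r(s^3),\qquad
s(1+s)^n=\sum_{r=0}^2s^rQ_r(s^3).
\label{ebd}
\end{equation}
Both $P_r$ and $Q_r$ have degree at most $d_r:=\lfloor(n+2-r)/3\rfloor$.

\begin{theo}
\label{tbc}
For every even $n\geq2$,
\begin{equation}
\M(E_n)=3^{-n(n-4)/4}\prod_{r=0}^2\left|\Res_{d_r}(P_r,Q_r)\right|^{1/2}.
\label{ebe}
\end{equation}
\end{theo}

For $n=4$ the three resultants have absolute values $36$, $9$, $9$, and for $n=6$ they are $1296$, $8100$, $1296$. Thus $\M(E_4)=54=2\cdot3^3$ and $\M(E_6)=4320=2^5\cdot3^3\cdot5$. The power of 3 is governed by the polynomials
\[
\tau_k(s):=(s-1)^k+s^k+(s+1)^k\in\F_3[s].
\]

\begin{theo}
\label{tbd}
Let $n\geq2$ be even. Then $v_3(\M(E_n))=n/2$ if and only if $n\not\equiv1\pmod3$ and the polynomials $\tau_n$ and $\tau_{n+2}$ are coprime in $\F_3[s]$.
\end{theo}

In particular, Dunkelberg's bound is attained infinitely often, as he expected, although it can also be exceeded by an amount linear in $n$.

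\begin{cor}
\label{tbe}
Let $i,j\geq1$. If $n=3^i+3^j$ or $n=3^i-1$, then $v_3(\M(E_n))=n/2$. If $n=3^i+1$, then $v_3(\M(E_n))\geq n/2+(n-1)/6$.
\end{cor}

Section 3 contains the elimination lemma that we use for both families, followed by the proofs for $T_n$. The graphs $E_n$ are treated in Section 4, and Section 5 has some final comments.

\section{Proof of Theorems \ref{tba} and \ref{tbb}}

Our starting point is Kasteleyn's theorem. Given an orientation of a simple graph $G$, let $K$ be the skew-symmetric matrix indexed by the vertices in which $K_{uv}=1$ if $u\to v$ is an edge, $K_{uv}=-1$ if $v\to u$ is an edge, and $K_{uv}=0$ otherwise.

\begin{theo}[Kasteleyn \cite{Kast}]
\label{tca}
Let $G$ be a $2$-connected plane graph, oriented so that each bounded face has an odd number of clockwise edges. Then $\det K=\M(G)^2$.
\end{theo}

Suppose in addition that the vertices of $G$ are divided into a set $B$ of black ones and a set $W$ of white ones, with no two white vertices adjacent. Call a function $f$ on $B$ {\it admissible} if
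\[
\sum_{u\in B}K_{wu}f(u)=0\qquad\text{for all }w\in W.
\]
For functions $f$ and $g$ on $B$, set
\[
\omega(f,g):=\sum_{u\to v}\big(f(u)g(v)-f(v)g(u)\big),
\]
where the sum is over the edges that join two black vertices.

\begin{lem}
\label{tcb}
Suppose that $B$ is the disjoint union of $B_0$ and $B_1$, and that the submatrix $K_1$ of $K$ with rows $W$ and columns $B_1$ is square, with determinant $\pm1$. Let $r=|B_0|$, let $f_0,\dotsc,f_{r-1}$ be complex-valued admissible functions, and let $\Delta$ be the determinant of the $r\times r$ matrix of their values on $B_0$. Then
\begin{equation}
\Delta^2\,\M(G)^2=\det\big(\omega(f_j,f_k)\big)_{0\leq j,k\leq r-1}.
\label{eca}
\end{equation}
\end{lem}

\begin{proof}
Extend each $f_j$ by zero to $W$. Let $L$ be the square matrix whose columns are the $f_j$'s, followed by the unit vectors of $B_1$ and then those of $W$. Then $\det L=\pm\Delta$. Since the $f_j$'s are admissible and $W$ spans no edges,
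\[
L^{\mathsf T}KL=
\begin{pmatrix}
\Omega&*&0\\
*&*&-K_1^{\mathsf T}\\
0&K_1&0
\end{pmatrix},
\]
where $\Omega$ is the matrix on the right in \eqref{eca}. As $K_1$ is invertible, the last block row and column can be used to clear the starred blocks. So the determinant is $\det\Omega\,(\det K_1)^2=\det\Omega$, and Theorem \ref{tca} gives \eqref{eca}.
\end{proof}

The admissible functions on $T_n$ are built from the Chebyshev and Fibonacci polynomials, defined by $U_{-1}=F_{-1}=0$, $U_0=F_0=1$ and
\begin{equation}
U_{a+1}(x)=xU_a(x)-U_{a-1}(x),\qquad F_{b+1}(x)=xF_b(x)+F_{b-1}(x).
\label{ecb}
\end{equation}
The polynomials $U_a$ and $F_a$ are monic of degree $a$, and contain only powers of $x$ of the same parity as $a$. We need the following classical generating functions:
\begin{gather}
\sum_{a\geq0}U_a(x)U_a(y)z^a=\frac{1-z^2}{D_+},\qquad
\sum_{a\geq0}U_a(x)U_{a+1}(y)z^a=\frac{y-xz}{D_+},
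\label{ecc}\\
\sum_{b\geq0}F_b(x)F_{b+1}(y)z^b=\frac{y+xz}{D_-}.
\label{ecd}
\end{gather}
To check them, call the two sums in \eqref{ecc} $C$ and $V$, and let $V'$ be $V$ with $x$ and $y$ interchanged. The recurrence gives
\[
V=yC-zV',\qquad V'=xC-zV,\qquad C=1+z(xyC-xzV'-yzV+zC),
\]
and solving this linear system yields \eqref{ecc}. Next, $F_b(x)=i^{-b}U_b(ix)$, where $i=\sqrt{-1}$, and the substitution
\begin{equation}
(x,y,z)\mapsto(ix,iy,-z)
\label{ece}
\end{equation}
interchanges $D_+$ and $D_-$. This gives \eqref{ecd}.

\medskip
{\it Proof of Theorem $\ref{tba}$.}
For a white vertex $w=(a,b)$, denote the points $(a+1,b)$, $(a,b+1)$, $(a-1,b)$, $(a,b-1)$ by $u_1,u_2,u_3,u_4$; they surround $w$ counterclockwise. Orient the edges at $w$ by $w\to u_1$, $u_2\to w$, $w\to u_3$ and $w\to u_4$. Orient each edge between black vertices towards the endpoint with the larger first coordinate. Every bounded face of $T_n$ is a triangle of the form $wu_1u_2$, $wu_2u_3$, $wu_3u_4$ or $wu_4u_1$, and these have 1, 3, 1 and 1 clockwise edges, respectively. Hence Theorem \ref{tca} applies.

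A function $f$ is admissible if and only if, for every white $(a,b)$,
\begin{equation}
f(a+1,b)+f(a-1,b)-f(a,b+1)+f(a,b-1)=0,
\label{ecf}
\end{equation}
where $f$ is taken to be zero when a coordinate equals $-1$. Let $B_0$ consist of the black vertices with first coordinate zero, namely $(0,2j+\eps)$ for $0\leq j\leq 2m-1$. The map $(a,b)\mapsto(a+1,b)$ is a bijection from $W$ to $B_1$, and the other neighbors of $(a,b)$ have first coordinate at most $a$. Therefore $K_1$ is unitriangular when its rows and columns are ordered by their first coordinates.

By \eqref{ecb}, the function $f^x(a,b):=U_a(x)F_b(x)$ satisfies \eqref{ecf} for every $x$. On the black vertices we can write
\[
f^x=\sum_{j=0}^{2m-1}f_j\,x^{2j+\eps},
\]
and then each $f_j$ is admissible. Since $f^x(0,b)=F_b(x)$ is monic of degree $b$, we have $\Delta=\pm1$. By Lemma \ref{tcb}, $\M(T_n)^2$ is the determinant of the $2m\times2m$ skew-symmetric matrix formed by the coefficients of
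\begin{equation}
\omega_n(x,y):=\omega(f^x,f^y)=\sum_{j,k=0}^{2m-1}\omega(f_j,f_k)\,x^{2j+\eps}y^{2k+\eps}.
\label{ecg}
\end{equation}

Two kinds of edges contribute to $\omega_n$. The first are the edges $(a,b+1)\to(a+1,b)$, where $a+b\in\{n-2,n-4,\dotsc\}$. By \eqref{ecc} and \eqref{ecd}, those with $a+b=\ell$ contribute the coefficient of $z^\ell$ in
\[
\frac{(y-xz)(x+yz)-(x-yz)(y+xz)}{D_+D_-}=\frac{2z(y^2-x^2)}{D_+D_-}.
\]
The second are the edges $(a,b)\to(a+1,b+1)$, where $a+b\in\{n-3,n-5,\dotsc\}$. Those with $a+b=\ell$ contribute the coefficient of $z^\ell$ in
\[
\frac{(y-xz)(y+xz)-(x-yz)(x+yz)}{D_+D_-}=\frac{(1+z^2)(y^2-x^2)}{D_+D_-}.
\]
Summing over $\ell$, we get
\begin{equation}
\omega_n(x,y)=(y^2-x^2)\,[z^{n-3}]\,\frac{3+z^2}{(1-z^2)\,D_+D_-}.
\label{ech}
\end{equation}

We now use the reflective symmetry of $T_n$, which appears here as the invariance of the fraction in \eqref{ech} under \eqref{ece}. It implies that $\omega_n(ix,iy)=(-1)^n\omega_n(x,y)$. Comparing with \eqref{ecg}, we see that $\omega(f_j,f_k)=0$ unless $j+k$ is odd. So if the even indices are listed before the odd ones, the matrix $(\omega(f_j,f_k))$ becomes
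\[
\begin{pmatrix}0&A_n\\-A_n^{\mathsf T}&0\end{pmatrix},
\]
whose determinant is $(\det A_n)^2$. \hfill$\square$

\medskip
In the example $n=8$ of Section 2, all entries of $A_8$ are even, and $\frac12A_8$ is congruent modulo 2 to the identity matrix. This is the matrix of coefficients of the polynomial $1+XY=U_0(X)U_0(Y)+U_1(X)U_1(Y)$, and it is in this form that the pattern persists.

\medskip
{\it Proof of Theorem $\ref{tbb}$.}
Separating the even and odd powers of $z$, write $D_+D_-=G-2H$, where
\begin{align*}
G&=(1-z^2)^4+x^2y^2z^2(1+z^2)^2-(x^2+y^2)^2z^4,\\
H&=xyz(1+z^2)(1-z^2)^2.
\end{align*}
The decomposition of $1/(D_+D_-)$ into its even and odd parts in $z$ is then
\begin{equation}
\frac{1}{D_+D_-}=\frac{G}{G^2-4H^2}+\frac{2H}{G^2-4H^2}.
\label{eci}
\end{equation}
The remaining factor in \eqref{ech} is even in $z$, as it equals
\begin{equation}
\frac{3+z^2}{1-z^2}=3+4z^2+4z^4+\cdots.
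\label{ecj}
\end{equation}
All denominators have constant term 1, so these series have integer coefficients. In the congruences below the modulus is 2.

Put $X=x^4$, $Y=y^4$ and $Z=z^4$. We have $D_-\equiv D_+$, hence $G\equiv D_+^2$. Since squaring is additive modulo 2, it follows that
\begin{equation}
G^2-4H^2\equiv D_+(x,y,z)^4\equiv D_+(X,Y,Z).
\label{eck}
\end{equation}

Let $n=4m$. Then $n-3$ is odd, so only the second term of \eqref{eci} contributes to \eqref{ech}. Thus $\frac12\omega_n$ has integer coefficients. As $H\equiv xyz(1+z^2+z^4+z^6)$, equations \eqref{ecj} and \eqref{eck} give
\begin{align*}
\tfrac12\,\omega_n(x,y)
&\equiv xy(x^2+y^2)\,[z^{4m-4}]\,\frac{1+z^2+z^4+z^6}{D_+(X,Y,Z)}\\
&=xy(x^2+y^2)\,[Z^{m-1}]\,\frac{1+Z}{D_+(X,Y,Z)}\\
&=xy(x^2+y^2)\sum_{a=0}^{m-1}U_a(X)U_a(Y).
\end{align*}
The last step uses the first identity in \eqref{ecc}, divided by $1-Z$. Extracting the coefficient of $x^{4j+1}y^{4k+3}$, we obtain
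\[
\tfrac12A_n\equiv R^{\mathsf T}R,\qquad\text{where}\quad R:=\big([X^k]\,U_a(X)\big)_{0\leq a,k\leq m-1}.
\]
The matrix $R$ is unitriangular. Therefore $\M(T_{4m})/2^m=|\det(\frac12A_n)|$ is an odd integer.

Let now $n=4m-1$. This time only the first term of \eqref{eci} contributes. The part of $G$ in which the exponent of $z$ is a multiple of 4 is congruent to $1-Z^2+(X+Y)Z$. Hence $A_n$ is congruent to the matrix of coefficients of
\[
[Z^{m-1}]\,\frac{1-Z^2+(X+Y)Z}{D_+(X,Y,Z)},
\]
which by \eqref{ecc} equals
\[
U_{m-1}(X)U_{m-1}(Y)+\sum_{a=0}^{m-2}\big(U_a(X)U_{a+1}(Y)+U_{a+1}(X)U_a(Y)\big).
\]
So $A_n\equiv R^{\mathsf T}JR$, where $J$ is the adjacency matrix of a path on $m$ vertices with the last diagonal entry changed to 1. Now $\det J$ is the sum of the adjacency determinants of the paths on $m$ and $m-1$ vertices. One of these is 0 and the other is $\pm1$, so $\M(T_{4m-1})$ is odd.

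Finally, in both cases the last column of $A_n$ consists of coefficients of terms of $\omega_n$ that contain $y^{n-1}$. In every monomial of $D_\pm$, and hence of $1/(D_+D_-)$, the exponent of $y$ is at most that of $z$. Therefore only the constant term 3 of \eqref{ecj} contributes to the terms of \eqref{ech} containing $y^{n-1}$. The last column of $A_n$ is thus divisible by 3, and so is $\M(T_n)$. \hfill$\square$

\section{Proof of Theorems \ref{tbc} and \ref{tbd} and Corollary \ref{tbe}}

We use B\'ezout's formula for the resultant (see \cite[Chapter 12]{GKZ}). It states that if $p$ and $q$ are polynomials of degree at most $d$ over a field, then
\begin{equation}
\det\left([S^jT^k]\,\frac{p(S)q(T)-q(S)p(T)}{T-S}\right)_{0\leq j,k\leq d-1}=\pm\Res_d(p,q).
\label{eda}
\end{equation}
For $d\geq1$, this vanishes if and only if $p$ and $q$ have a common zero in the algebraic closure, or both have degree less than $d$.

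We begin by applying Lemma \ref{tcb} to $E_n$. Draw $E_n$ so that the three vertices \eqref{ebc} surround $(a,b,c)$ counterclockwise. Orient the sides of each such black triangle counterclockwise, and orient all other edges from white to black. A bounded face containing a white vertex has one clockwise edge, and every other bounded face has three. So Theorem \ref{tca} applies, and $f$ is admissible if and only if its values on each triple \eqref{ebc} add up to zero. Let $B_0$ consist of the $n$ black vertices with $c=0$. Pairing the white vertex $(a,b,c)$ with $(a,b,c+1)$ and ordering by $c$ shows that $K_1$ is unitriangular.

Choose complex polynomials $x_0(s),x_1(s),x_2(s)$ of degree at most one whose sum is zero, and define the constant $\delta$ by
\[
x_0(s)x_1(t)-x_1(s)x_0(t)=\delta\,(t-s).
\]
Because the sum is zero, the left hand side does not change when the three indices are permuted cyclically. For the same reason, $f^s(a,b,c):=x_0(s)^ax_1(s)^bx_2(s)^c$ is admissible, and hence so are its coefficients $f_j:=[s^j]f^s$, for $0\leq j\leq n-1$. The matrix of their values on $B_0$ is the $(n-1)$st symmetric power of the $2\times2$ coefficient matrix of $x_0$ and $x_1$. Thus $\Delta=\pm\delta^{n(n-1)/2}$.

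Put $w_k:=x_k(s)x_k(t)$. The three black edges around the white vertex $(a,b,c)$ contribute $3\delta(t-s)w_0^aw_1^bw_2^c$ to $\omega(f^s,f^t)$. Hence $\omega(f^s,f^t)=3\delta\,\Theta(s,t)$, where
\begin{equation}
\Theta(s,t):=(t-s)\sum_{a+b+c=n-2}w_0^aw_1^bw_2^c
=(t-s)\sum_{k=0}^2\frac{w_k^n}{\prod_{l\neq k}(w_k-w_l)}.
\label{edb}
\end{equation}
The second equality is the partial fraction formula for a complete symmetric polynomial, valid over any field when the $w_k$'s are distinct. Write $\det\Theta$ for the determinant of the $n\times n$ matrix of coefficients of $\Theta$. Lemma \ref{tcb} gives, for $\delta\neq0$,
\begin{equation}
\M(E_n)^2=3^n\,\delta^{-n(n-2)}\det\Theta.
\label{edc}
\end{equation}
The two theorems come from two different choices of the $x_k$'s.

\medskip
{\it Proof of Theorem $\ref{tbc}$.}
Let $\rho=e^{2\pi i/3}$ and $x_k(s)=\rho^k(1+\rho^ks)$. Then $\delta=\rho^2-\rho$ has absolute value $\sqrt3$, so by \eqref{edc}
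\begin{equation}
\M(E_n)^2=3^{-n(n-4)/2}\,|\det\Theta|.
\label{edd}
\end{equation}
We have $w_k=\rho^{2k}+s+t+\rho^kst$, and therefore
\[
(w_0-w_1)(w_0-w_2)=3(1+st+s^2t^2).
\]
Let $P(s)$ and $Q(s)$ be the two polynomials expanded in \eqref{ebd}. The term $k=0$ of \eqref{edb} is then $N(s,t)/(3(1-s^3t^3))$, where
\[
N(s,t):=(t-s)(1-st)(1+s)^n(1+t)^n=P(s)Q(t)-Q(s)P(t).
\]
The other two terms are obtained from it by the relation $w_{k+l}(s,t)=\rho^{2k}w_l(\rho^ks,\rho^kt)$, with indices modulo 3. We get
\[
\Theta(s,t)=\frac{1}{1-s^3t^3}\cdot\frac13\sum_{k=0}^2\rho^{-k(n-1)}N(\rho^ks,\rho^kt).
\]
In other words, $(1-s^3t^3)\,\Theta$ consists of the terms of $N$ whose total degree is congruent to $n-1$ modulo 3.

Both $P$ and $Q$ are palindromic: $t^{n+2}P(1/t)=P(t)$ and $t^{n+2}Q(1/t)=Q(t)$. So $t^{n+2}N(s,1/t)=N(s,t)$, and $(t^3-s^3)\,t^{n-1}\Theta(s,1/t)$ consists of the terms of $N$ in which the exponents of $s$ and $t$ are congruent modulo 3. That is,
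\begin{equation}
t^{n-1}\Theta(s,1/t)=\sum_{r=0}^2(st)^r\,\frac{P_r(s^3)Q_r(t^3)-Q_r(s^3)P_r(t^3)}{t^3-s^3}.
\label{ede}
\end{equation}
The coefficient matrix of the left hand side is that of $\Theta$ with its columns reversed. Exactly $d_r$ of the exponents $0,1,\dotsc,n-1$ are congruent to $r$ modulo 3. Grouping the exponents by residue, we see from \eqref{ede} that the matrix is block diagonal, with three blocks of the form \eqref{eda}. Hence $|\det\Theta|=\prod_r|\Res_{d_r}(P_r,Q_r)|$, and \eqref{edd} becomes \eqref{ebe}. \hfill$\square$

\medskip
In characteristic 3 the rotation of $E_n$ cannot be diagonalized. It acts instead as a translation of the variable, and the block diagonal matrix is replaced by a block triangular one.

\medskip
{\it Proof of Theorem $\ref{tbd}$.}
The statement holds for $n=2$, as $\M(E_2)=3$ and $\tau_2=-1$. Let $n\geq4$, and choose $x_0=s$, $x_1=s+1$ and $x_2=-2s-1$. Then $\delta=-1$, the coefficients of $\Theta$ are integers, and
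\begin{equation}
\M(E_n)^2=3^n\det\Theta.
\label{edf}
\end{equation}
We must decide when $\det\Theta$ is nonzero modulo 3, so from now on we work over $\F_3$.

The $w_k$'s become the products $(s+c)(t+c)$ with $c\in\F_3$. For a polynomial $g$, put $\Tr g:=\sum_{c\in\F_3}g(s+c,t+c)$. The polynomials $S:=s^3-s$, $T:=t^3-t$ and $t-s$ are invariant under these translations. Since
\[
(w_0-w_1)(w_0-w_2)=1-(s+t)^2=-\frac{S+T}{s+t},
\]
equation \eqref{edb} gives
\begin{equation}
(S+T)\,\Theta=\Tr\big(s^{n+2}t^n-s^nt^{n+2}\big).
\label{edg}
\end{equation}

The monomials $s^it^j$ with $0\leq i,j\leq2$ form a basis of $\F_3[s,t]$ over $\F_3[S,T]$. Write
\[
\Theta=\sum_{i,j=0}^2s^it^j\,\Theta_{ij}(S,T),\qquad
s^{n+2}=\sum_{i=0}^2s^ip_i(S),\qquad
s^n=\sum_{i=0}^2s^iq_i(S).
\]
The right hand side of \eqref{edg} is then
\[
\sum_{i,j=0}^2\Tr(s^it^j)\,\big(p_i(S)q_j(T)-q_i(S)p_j(T)\big).
\]
As $\sum_c1=\sum_cc=0$, the polynomial $\Tr(s^it^j)$ has total degree at most $i+j-2$. Moreover, $\Tr(s^2t^2)=-(s^2+st+t^2)-1$. Comparing coefficients, we obtain
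\begin{equation}
\Theta_{ij}=0\ \ \text{for }i+j>2,\qquad
\Theta_{20}=\Theta_{11}=\Theta_{02}=-\frac{p_2(S)q_2(T)-q_2(S)p_2(T)}{S+T}.
\label{edh}
\end{equation}

Summing the expansions of $s^{n+2}$ and $s^n$ over the three translations gives
\begin{equation}
\tau_{n+2}(s)=-p_2(S),\qquad \tau_n(s)=-q_2(S).
\label{edi}
\end{equation}
Since $n$ is even, $\tau_n$ and $\tau_{n+2}$ are even polynomials in $s$, and as $S$ is odd in $s$, the polynomials $p_2$ and $q_2$ are even. Their degrees are at most $d:=\lfloor n/3\rfloor$. Hence $\Theta_{20}$ has degree less than $d$ in each variable; let $\Gamma$ be its $d\times d$ coefficient matrix. Replacing $T$ by $-T$ and using \eqref{eda}, we get $\det\Gamma=\pm\Res_d(p_2,q_2)$.

If $n\equiv0\pmod3$, then $p_2$ is monic of degree $d$, and if $n\equiv2\pmod 3$, so is $q_2$. If $n\equiv1\pmod3$, then $d$ is odd, so the even polynomials $p_2$ and $q_2$ both have degree less than $d$. By \eqref{edi}, $p_2$ and $q_2$ have a common zero if and only if $\tau_{n+2}$ and $\tau_n$ do. Therefore the condition in the theorem is equivalent to $\det\Gamma\neq0$. It remains to show that $\det\Gamma\neq0$ if and only if $\det\Theta\neq0$.

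Index the rows of the matrix of $\Theta$ by the polynomials $s^iS^k$ with $0\leq i\leq2$ and $i+3k\leq n-1$, and the columns by the same polynomials in $t$. This change of basis is unitriangular. For $i=0,1,2$, let $I_i$ be the set of the indices $s^iS^k$ with $k<d$. By \eqref{edh}, the rows in $I_2$ vanish outside the columns in $I_0$, where they form the matrix $\Gamma$. It follows that
\begin{equation}
\operatorname{corank}\Theta\geq\operatorname{corank}\Gamma.
\label{edj}
\end{equation}
In particular, $\det\Gamma=0$ implies $\det\Theta=0$.

Suppose that $\det\Gamma\neq0$, so that $n\not\equiv1\pmod3$. The columns in $I_2$ likewise vanish outside the rows in $I_0$, where they form $\Gamma$. By Laplace expansion, $\det\Theta$ is $\pm(\det\Gamma)^2$ times the principal minor on the indices outside $I_0\cup I_2$. If $3\mid n$, these indices form $I_1$, and the minor is $\det\Gamma$.

If $n\equiv2\pmod3$, there are two further indices, $S^d$ and $sS^d$, of degrees $n-2$ and $n-1$. Since $\Theta_{11}$ has degree less than $d$ in $S$, the row $sS^d$ of the minor vanishes except in the column $T^d$. By the first expression in \eqref{edb},
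\[
[s^{n-1}]\,\Theta=-\sum_{a+b+c=n-2}t^a(t+1)^b(t-1)^c=-\binom n2t^{n-2}+\text{lower terms},
\]
so the entry in that column is $-\binom n2=-1$. Expanding along this row and, by skew-symmetry, along the corresponding column, we find that the minor is $\pm\det\Gamma$. In both cases $\det\Theta=\pm(\det\Gamma)^3\neq0$. \hfill$\square$

\medskip
{\it Proof of Corollary $\ref{tbe}$.}
For all $i,j\geq0$ we have
\[
\tau_{3^i+3^j}(s)=\sum_{c\in\F_3}(s^{3^i}+c)(s^{3^j}+c)=-1.
\]
Let $i,j\geq1$. If $n=3^i+3^j$, then $3\mid n$ and $\tau_n=-1$. If $n=3^i-1$, then $n\equiv2\pmod3$ and $\tau_{n+2}=-1$. In both cases Theorem \ref{tbd} gives $v_3(\M(E_n))=n/2$.

If $n=3^i+1$, then $\tau_n=\tau_{n+2}=-1$, so $\Gamma=0$ by \eqref{edh} and \eqref{edi}. By \eqref{edj}, the matrix of $\Theta$ has corank at least $(n-1)/3$ modulo 3. The integer $\det\Theta$ is therefore divisible by $3^{(n-1)/3}$, and the claim follows from \eqref{edf}. \hfill$\square$

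\section{Concluding remarks}

We have completed the solution of Propp's Problem 30, and given exact formulas for the number of matchings of the graphs in both Problems 30 and 31. We note that the coprimality condition in Theorem \ref{tbd} cannot be dropped. The three roots of $s^3-s-1$ in $\F_{27}$ are translates of one another by $\F_3$, and each has thirteenth power 1. Since $\tau_1=\tau_3=0$, they are common zeros of $\tau_n$ and $\tau_{n+2}$ whenever $n\equiv1\pmod{13}$. For example, $3^8$ divides $\M(E_{14})$.

As shown in \cite{Dun}, the quotient $\M(T_{4m})/2^m$ counts the matchings of each of the reduced subgraphs of $T_{4m}$, in the sense of \cite{FT}. By Theorem \ref{tbb}, all these subgraphs have an odd number of matchings, and it would be interesting to see this by a combinatorial argument like the one Pachter \cite{Pachter} gave for the square. One may also ask whether this quotient is a 2-adically continuous function of $m$, as Cohn \cite{Cohn} proved for the odd part of the number of domino tilings of a square.

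\end{document}
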